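\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\Rm}{\mathit{Rm}}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ricci solitons with harmonic Weyl curvature]{Pseudo-Riemannian gradient Ricci solitons with harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the local form of $n$-dimensional ($n\geq 4$) gradient Ricci solitons with harmonic Weyl curvature and non-constant scalar curvature in every signature. This extends the Riemannian classification of Kim \cite{Kim,Kim2} and produces two families with no Riemannian counterpart. In Lorentzian signature, we also describe the solitons of constant scalar curvature, and we prove that a complete shrinking or expanding soliton with harmonic Weyl curvature is rigid or locally a warped product wherever its gradient is non-null.
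\end{abstract}

\maketitle

\section{Introduction}

A \textit{gradient Ricci soliton} is a connected pseudo-Riemannian manifold $(M^n,g)$ together with a smooth function $f$ such that
\begin{equation}\label{sol}
\Ric+\nabla^2f=\lambda g
\end{equation}
for a constant $\lambda$. It is called shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. The equation is unchanged when $(g,\lambda)$ is replaced by $(-g,-\lambda)$. We are concerned with solitons of \emph{harmonic Weyl curvature}, that is, those whose Weyl tensor is divergence free. The following are familiar examples.
\begin{itemize}
\item[$\bullet$] The \emph{rigid} solitons \cite{PW}. These are covered by the product of an Einstein manifold with Einstein constant $\lambda$ and a pseudo-Euclidean space, with $f=\frac\lambda2\la x,x\ra$ on the second factor.
\smallskip
\item[$\bullet$] Warped products $\pm ds^2+a(s)^2g_0$ with $g_0$ Einstein and $f=f(s)$, such as the Bryant soliton. For these, \eqref{sol} is a system of ODEs.
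\smallskip
\item[$\bullet$] Lorentzian plane waves, which are steady solitons with null gradient; see \cite{BBGG,BGG}.
\end{itemize}

In Riemannian signature, this class is now well understood. Complete shrinking solitons with harmonic Weyl curvature are rigid, by Fern\'andez-L\'opez--Garc\'ia-R\'io \cite{FG} and Munteanu--Sesum \cite{MS}. Building on the work of Cao--Chen \cite{CC} on locally conformally flat solitons, Kim obtained a local classification for all $\lambda$, first for $n=4$ \cite{Kim} and then for $n\ge5$ \cite{Kim2}; see also Li \cite{Li}. The main step is to show that the Ricci tensor has at most two eigenvalues along the level sets of $f$. Borges--Hor\'acio--dos Santos \cite{BHS} gave a short proof of this step when the Ricci eigendistributions are assumed to come from a local product decomposition. Quasi-Einstein manifolds with harmonic Weyl curvature were treated by Cao--Li--Siene \cite{CLS}.

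All of these local arguments start from an orthonormal frame of Ricci eigenvectors. In indefinite signature, the Ricci operator may have complex eigenvalues or Jordan blocks, $\nabla f$ may be null, and solitons need not be real analytic. Brozos-V\'azquez, Garc\'ia-R\'io and Gavino-Fern\'andez \cite{BGG} proved that a \emph{locally conformally flat} Lorentzian gradient Ricci soliton is locally a warped product if $\nabla f$ is non-null, and a plane wave if $\nabla f$ is null. Locally homogeneous Lorentzian solitons were studied in \cite{BGGG}, and four-dimensional quasi-Einstein spacetimes with null gradient, harmonic Weyl curvature and a further condition on the Weyl tensor in \cite{BGV}. To our knowledge, the classification under harmonic Weyl curvature alone has remained open in indefinite signature, even for $n=4$.

In this paper, we give this classification in all signatures when the scalar curvature $R$ is not constant. Potential functions are written up to an additive constant.

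\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\geq4$, be a gradient Ricci soliton of any signature with harmonic Weyl curvature. Then each point of a dense open subset of $\{dR\neq0\}$ has a neighborhood on which, after possibly replacing $(g,\lambda)$ by $(-g,-\lambda)$, one of the following holds.
\begin{enumerate}
\item[{\rm (1)}] $g=ds^2+a(s)^2g_0$, where $g_0$ is Einstein, and $f=f(s)$.

\smallskip
\item[{\rm (2)}] $\lambda=0$, $n\neq5$, and, for a Ricci-flat metric $\tilde g$ in dimension $n-2$,
\[
g=ds^2\pm s^{\frac{2(n-3)}{n-1}}dt^2+s^{\frac4{n-1}}\tilde g,\qquad f=\tfrac{2(n-3)}{n-1}\log s .
\]

\item[{\rm (3)}] $\lambda=0$, $n\geq7$ is odd, and, with $\omega=\sqrt{(n-5)/(n-1)}$,
\[
g=ds^2+s\big[\cos(\omega\log s)\,g_0+\sin(\omega\log s)\,g_0(\mathcal I\cdot,\cdot)\big],\qquad f=\tfrac{n-3}2\log s .
\]
Here $g_0$ is Ricci-flat and $\mathcal I$ is a parallel self-adjoint operator with $\mathcal I^2=-1$.

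\smallskip
\item[{\rm (4)}] $\lambda=0$, $n=5$, and, for a constant $\Lambda$,
\[
g=ds^2+s\big[g_0+2(\log s)\,g_0(N\cdot,\cdot)\big],\qquad f=\log s-2\Lambda s .
\]
Here $N$ is a nowhere zero Codazzi operator of the four-dimensional metric $g_0$ such that
\[
N^2=0,\qquad \Ric_{g_0}=\Lambda(1+2N),\qquad \cR_{g_0}(N)=-\Lambda N,
\]
and $\cR$ is the curvature contraction \eqref{defR}.
\end{enumerate}
Conversely, a soliton of type {\rm (1)} has harmonic Weyl curvature, and any data as in {\rm (2)--(4)} define a steady soliton with harmonic Weyl curvature.
\end{theorem}

In Lorentzian signature, we also treat constant scalar curvature. This leads to a local structure theorem (Theorem \ref{local}) and to the following global result.

\begin{theorem}\label{complete}
Let $(M^n,g,f)$, $n\geq4$, be a geodesically complete Lorentzian gradient Ricci soliton with harmonic Weyl curvature and $\lambda\neq0$. Then either it is rigid, or near every point with $|\nabla f|^2\neq0$ it is a warped product $\pm ds^2+a(s)^2g_0$ with $g_0$ Einstein and $f=f(s)$. Such points are dense in $\{df\neq0\}$.
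\end{theorem}

\begin{remark}
For definite metrics, only types (1) and (2) occur, and Theorem \ref{main} is due to Kim \cite{Kim,Kim2}. Types (3) and (4) have, respectively, non-real Ricci eigenvalues and a non-trivial Jordan block. Both occur, and type (4) occurs in Lorentzian signature for every $\Lambda$; see Example \ref{ex1}.
\end{remark}

\begin{remark}
Theorem \ref{complete} fails for steady solitons, and it fails without completeness for all $n\geq5$; see Examples \ref{ex2} and \ref{ex3}. These examples have constant scalar curvature and involve arbitrary functions. Theorem \ref{local} describes the geometry of such solitons, but does not list them in coordinates.
\end{remark}

\noindent{\bf Organization of the Paper.}
In Section 2, we collect the basic identities and reduce the problem to a Codazzi operator $B$ on one level set of $f$. In Section 3, we show that $B$ satisfies a quadratic equation wherever $dR\ne0$. Instead of eigenvectors, we use the resolvent of $B$, whose argument serves as a coordinate along the gradient lines. In Section 4, we integrate the quadratic case and prove Theorem \ref{main}. Section 5 deals with constant scalar curvature. Finally, Section 6 contains the Lorentzian structure theorem, the proof of Theorem \ref{complete}, and the examples.

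\section{Preliminaries}

In this section, we set up our conventions and describe the metric near a point where $\nabla f$ is non-null.

\subsection{Notation and Codazzi operators}

Throughout, $m=n-1$, $g=\la\cdot,\cdot\ra$, and $|X|^2=\la X,X\ra$ may have either sign. We identify symmetric $2$-tensors with self-adjoint operators, and scalars with multiples of the identity. The curvature is $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a self-adjoint operator $C$ and an orthonormal frame $\{e_i\}$ with $\varepsilon_i=|e_i|^2$, put
\begin{equation}\label{defR}
\cR_g(C)X=\sum_i\varepsilon_i\Rm(X,Ce_i)e_i=\sum_i\varepsilon_i\Rm(X,e_i)Ce_i .
\end{equation}
Thus $\cR_g(1)=\Ric$, and $\cR_g(C)=C\,\Ric$ if $C$ is parallel.

A self-adjoint operator $B$ is \emph{Codazzi} if $T(X,Y,Z)=\la(\nabla_XB)Y,Z\ra$ is totally symmetric. For $n\geq4$, the Weyl curvature is harmonic if and only if $\Ric-\frac R{2m}$ is Codazzi \cite[Chapter 16]{Besse}. The following two facts are classical; for the first, see \cite{Hicks}.

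\begin{lemma}\label{codazzi}
Let $(\Sigma,g_0)$ be a pseudo-Riemannian manifold.
\begin{enumerate}
\item[{\rm (i)}] If $J$ is an invertible Codazzi operator, then $g_0(J\cdot,J\cdot)$ has Levi-Civita connection $J^{-1}\circ\nabla\circ J$ and Ricci operator $J^{-1}\cR_{g_0}(J^{-1})$.
\item[{\rm (ii)}] If a Codazzi operator satisfies a quadratic equation with constant coefficients and distinct complex roots, then it is parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The stated connection preserves the new metric, and it is torsion free because $J$ is Codazzi. Its curvature is $J^{-1}\Rm(X,Y)J$. Now take the trace in the orthonormal frame $\{J^{-1}e_i\}$.

(ii) After adding a constant to the operator $B$, its square is a non-zero constant. Differentiating gives $T(X,BY,Z)=-T(X,Y,BZ)$. Moving $B$ once around the three arguments of the symmetric tensor $T$ changes the sign three times. Hence $T(BX,Y,Z)=0$, and $T=0$.
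\end{proof}

\subsection{Basic identities for solitons with harmonic Weyl curvature}

Write $V=\nabla f$ and $H=\nabla V=\lambda-\Ric$. The Ricci identity reads
\[
\Rm(X,Y)V=(\nabla_XH)Y-(\nabla_YH)X,
\]
and its trace gives $\nabla R=2\Ric(V)$. As observed in \cite{FG}, it follows that the Weyl curvature is harmonic if and only if
\begin{equation}\label{hw}
2m\,\Rm(X,Y)V=Y(R)X-X(R)Y .
\end{equation}
From now on we assume \eqref{hw}. Pairing it with $V$ gives $dR\wedge df=0$. Hence on $\{df\neq0\}$ there is a function $K$ such that
\begin{equation}\label{K}
\begin{gathered}
dR=2mK\,df,\qquad HV=(\lambda-mK)V,\\
\Rm(X,Y)V=K\big(df(Y)X-df(X)Y\big).
\end{gathered}
\end{equation}
In particular, $R$, $K$ and $|V|^2$ are locally functions of $f$ on this set.

\begin{lemma}\label{null}
If $df\neq0$ and $|V|^2=0$ on a non-empty open set, then $\lambda=0$ and $R=0$ on that set.
\end{lemma}

\begin{proof}
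Here $HV=0$. By the Ricci identity and \eqref{K},
\[
(\nabla_VH)X=(\nabla_XH)V+\Rm(V,X)V=-H^2X+K\,df(X)V .
\]
Hence $V(\tr H^j)=-j\tr H^{j+1}$ for $j\geq1$. Since $V(\tr H)=-V(R)=0$, we get $\tr H^j=0$ for all $j\geq2$. So $H$ is nilpotent and $R=n\lambda$. Then \eqref{K} gives $K=0$ and $\lambda=mK=0$.
\end{proof}

\subsection{Reduction to a level set}

Near a point with $|V|^2\neq0$, we may assume that $|V|^2>0$ by changing the sign of $(g,\lambda)$. Since $|V|^2$ is a function of $f$, the level sets of $f$ are parallel. Thus, locally,
\[
M=I\times\Sigma,\qquad g=ds^2+g_s,\qquad V=f'(s)\,\partial_s,
\]
with $\Sigma$ connected. Let $S=\nabla\partial_s|_{T\Sigma}$ be the shape operator of the level sets and let $\theta=\tr S$. Fix $s_0\in I$, and denote the values of $g_s$ and $S$ at $s_0$ by $g_0$ and $B$. Let $a,b$ be the solutions of $y''+Ky=0$ with $a=b'=1$ and $a'=b=0$ at $s_0$.

\begin{proposition}\label{reduction}
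The operator $B$ is Codazzi for $g_0$ and has constant characteristic polynomial. With $J=a+bB$, we have $g_s=g_0(J\cdot,J\cdot)$, $S=J'J^{-1}$, and
\begin{gather}
f''=\lambda-mK,\label{radial}\\
J^{-1}\cR_{g_0}(J^{-1})=\Ric_{g_s}=\lambda-K+(\theta-f')S-S^2.\label{gauss}
\end{gather}
Conversely, any data $(g_0,B,K,f)$ with these properties define a gradient Ricci soliton $ds^2+g_s$ with harmonic Weyl curvature wherever $J$ is invertible.
\end{proposition}

\begin{proof}
By \eqref{K}, $\Rm(X,Y)\partial_s=0$ for $X,Y$ tangent to $\Sigma$, so $B$ is Codazzi. The Riccati equation of the level sets is
\begin{equation}\label{riccati}
S'+S^2=-K .
\end{equation}
Let $J$ solve $J'=SJ$ with $J(s_0)=1$. Then $J''=-KJ$, so $J=a+bB$. Since $J$ and $J'$ commute, $g_s'=2g_s(S\cdot,\cdot)$ integrates to $g_s=g_0(J\cdot,J\cdot)$.

Equation \eqref{radial} is contained in \eqref{K}. On $T\Sigma$ we have $\Ric=\lambda-f'S$. Thus \eqref{gauss} follows from the contracted Gauss equation and Lemma \ref{codazzi}(i). Moreover,
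\begin{equation}\label{scal}
R=m(K+\lambda)-f'\theta .
\end{equation}
Therefore $\theta=(\log\det J)'$ depends only on $s$. So does $\det(a+bB)$, and hence the characteristic polynomial of $B$ is constant.

For the converse, the shape operator $S=J^{-1}J'$ satisfies \eqref{riccati}. It is Codazzi for $g_s$ by Lemma \ref{codazzi}(i), because $J'$ is Codazzi for $g_0$. This gives the curvature identity in \eqref{K}, and in particular $\Ric(\partial_s)=mK\partial_s$. Now \eqref{radial} and \eqref{gauss} give \eqref{sol}. Finally, $\nabla R=2\Ric(V)=2mKV$, and \eqref{hw} follows.
\end{proof}

Differentiating \eqref{scal} and using $R'=2mKf'$, \eqref{radial} and \eqref{riccati}, we also obtain
\begin{equation}\label{Kprime}
mK'=(\lambda-mK)\theta+f'(mK-\tr S^2).
\end{equation}

\section{The case of a minimal polynomial of degree at least three}

We shall prove Theorem \ref{main} according to the degree of the minimal polynomial of $B$. In this section, we show that this degree is at most two if $dR\neq0$. The argument makes no assumption on the Jordan type of $B$.

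\begin{theorem}\label{quadratic}
In the setting of Proposition \ref{reduction}, suppose that $K(s_0)\neq0$. Then the minimal polynomial of $B$ has degree at most two at every point of $\Sigma$.
\end{theorem}

\begin{proof}
Suppose that at some point of $\Sigma$ the minimal polynomial $\chi$ of $B$ has degree $d\geq3$. We work at this point, with $s>s_0$ close to $s_0$. Put
\[
z=-\frac ab,\qquad q=z'=\frac1{b^2},\qquad Z=(z-B)^{-1}.
\]
Since $q>0$, we may regard $q$ as a function of $z$. We have $J=-b(z-B)$ and $S=b'/b+qZ$. The right-hand side of \eqref{gauss} is therefore of the form $c_0+c_1Z-q^2Z^2$ with scalars $c_0,c_1$. Multiplying \eqref{gauss} by $b^2(z-B)$ yields
\begin{equation}\label{resolvent}
\cR_{g_0}(Z)\equiv-qZ\quad\text{modulo }\operatorname{span}\{1,B\}.
\end{equation}
On the other hand, dividing $\chi(z)-\chi(B)$ by $z-B$ gives
\[
\chi(z)Z=\sum_{j=0}^{d-1}\chi_j(z)B^j,
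\]
where $\chi_j$ is monic of degree $d-1-j$. Since $\cR_{g_0}$ is linear and independent of $z$, the operator $\chi(z)\cR_{g_0}(Z)$ is a polynomial in $z$ of degree at most $d-1$.

The operators $1,B,\dots,B^{d-1}$ are linearly independent. By \eqref{resolvent}, $q\chi_j$ is thus a polynomial of degree at most $d-1$ for each $2\leq j\leq d-1$. The choice $j=d-1$ shows that $q$ is a polynomial in $z$. The choice $j=2$ shows that its degree is at most two. Since $b'/b=-q_z/2$, it follows that
\[
K=-\frac{b''}b=\frac12\,q\,q_{zz}-\frac14\,q_z^2
\]
is constant. By continuity, it equals $K(s_0)\neq0$.

By \eqref{radial} and $R'=2mKf'$, both $f'$ and $R$ are now polynomials in $s$. So $\theta$ is a rational function of $s$, by \eqref{scal}. But $\theta=(\det J)'/\det J$ also extends to a meromorphic function with the non-zero complex period $2\pi/\sqrt K$. Hence $\theta$ is constant, and \eqref{scal} gives $2mKf'=-f''\theta$. The right-hand side is constant, so $f''=0$, and then $f'=0$. This is a contradiction.
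\end{proof}

We end this section with the case of degree one.

\begin{proposition}\label{warped}
If $B$ is scalar at every point of $\Sigma$, then the soliton is of type {\rm (1)} in Theorem \ref{main}. Conversely, every soliton of type {\rm (1)} has harmonic Weyl curvature.
\end{proposition}

\begin{proof}
By Proposition \ref{reduction}, $B$ is a constant. So $J$ is a function of $s$, and $g_0$ is Einstein by \eqref{gauss}. The converse is the last part of that proposition with $B$ constant.
\end{proof}

\section{The local structure of the case with a quadratic minimal polynomial}

In this section, we obtain types (2)--(4) of Theorem \ref{main}. We assume that $K\neq0$ on $I$ and that $B$ is nowhere scalar. By Theorem \ref{quadratic}, its minimal polynomial is quadratic. It has constant coefficients, because the eigenvalues of $B$ are constant.

Let $\mathcal A=\operatorname{span}\{1,B\}$. This algebra has a basis $1,B_0$ with $B_0^2$ a constant, and an automorphism $X\mapsto\bar X$ determined by $\bar B_0=-B_0$. The quantities
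\[
\sigma=S+\bar S,\qquad p=S\bar S,\qquad w=J\bar J
\]
are real functions of $s$, and $S^2=\sigma S-p$. From \eqref{riccati} and $J'=SJ$, we get
\begin{equation}\label{odes}
\begin{aligned}
\sigma'&=2p-2K-\sigma^2,&\qquad p'&=-\sigma(K+p),\\
\theta'&=m(p-K)-\sigma\theta,& w'&=\sigma w .
\end{aligned}
\end{equation}
Equation \eqref{gauss} becomes
\begin{equation}\label{xieta}
\Ric_{g_s}=\xi+\eta S,\qquad\text{where}\quad \xi=\lambda-K+p,\quad \eta=\theta-f'-\sigma .
\end{equation}
By \eqref{radial} and \eqref{odes},
\begin{equation}\label{G}
G:=2\xi+\eta'+\sigma\eta=\lambda+mp-\sigma f' .
\end{equation}

The identity $K=p$ below is known for Riemannian doubly warped products; see \cite{Kim,Li}, and \cite[Lemma 4.1]{CLS} for quasi-Einstein metrics. Our proof needs no splitting of $\Sigma$, and so it covers complex and repeated roots as well.

\begin{lemma}\label{Kp}
The function $wG$ is constant, and it vanishes if $B$ is parallel. Moreover,
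\begin{equation}\label{Kpeq}
K=p,\qquad \xi=\lambda,\qquad \sigma'=-\sigma^2,\qquad K'=-2\sigma K,\qquad 2mK\eta=\theta G .
\end{equation}
\end{lemma}

\begin{proof}
Fix a point of $\Sigma$. The linear map $\mathcal L(X)=\cR_{g_0}(\bar X)$ on $\mathcal A$ does not depend on $s$. Since $J^{-1}=\bar J/w$, equations \eqref{gauss} and \eqref{xieta} give
\[
\mathcal L(J)=w\xi J+w\eta J'.
\]
Differentiating, we find
\[
\mathcal L(J')=\big((w\xi)'-Kw\eta\big)J+\big(w\xi+(w\eta)'\big)J' .
\]
The pair $J,J'$ is a basis of $\mathcal A$, as $ab'-a'b=1$. So $\mathcal L$ preserves $\mathcal A$, and its trace is $2w\xi+(w\eta)'=wG$. Hence $wG$ is constant. If $B$ is parallel, then $\mathcal L(X)=\bar X\mathcal L(1)$. In the basis $1,B_0$, the two diagonal entries of this map are opposite, so $G=0$.

Next, \eqref{radial}, \eqref{odes} and \eqref{G} give
\[
0=G'+\sigma G=2f'(K-p).
\]
This proves $K=p$, and the next three identities follow from \eqref{xieta} and \eqref{odes}. Finally, we insert them and $\tr S^2=\sigma\theta-mK$ into \eqref{Kprime}:
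\[
-2m\sigma K=(\lambda-mK)\theta+f'(2mK-\sigma\theta)=\theta G-2mK(\theta-f').
\]
This is the last identity in \eqref{Kpeq}.
\end{proof}

If $\sigma\neq0$, then $\sigma'=-\sigma^2$ allows us to translate and possibly reflect $s$ so that $s>0$ and
\begin{equation}\label{P}
\sigma=\frac1s,\qquad K=\frac\kappa{s^2},\qquad P:=sS\ \text{ satisfies }\ P^2=P-\kappa,\quad P'=0 .
\end{equation}
Here $\kappa\neq0$ is a constant, and the last equation follows from \eqref{riccati}. Then $J=(s/s_0)^P$ is defined and invertible for all $s>0$.

\subsection{{\bf Case I:} The roots are distinct}

\begin{theorem}\label{distinct}
If the minimal polynomial of $B$ has distinct roots, then the soliton is locally of type {\rm (2)} or {\rm (3)}. Conversely, the metrics of these types are steady solitons with harmonic Weyl curvature.
\end{theorem}

\begin{proof}
By Lemma \ref{codazzi}(ii), $B$ is parallel. Lemma \ref{Kp} gives $G=0$ and then $\eta=0$. By \eqref{G}, $\lambda=0$ and $\sigma f'=mK$. In particular, $\sigma\neq0$, and \eqref{P} applies with $f=m\kappa\log s$. The equation $\eta=0$ reads $\tr P=m\kappa+1$, which is equivalent to
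\begin{equation}\label{kasner}
\tr P^2=1 .
\end{equation}
The metrics $g_s$, $s>0$, all have the same connection, and they are Ricci-flat by \eqref{xieta}. So we may take $s_0=1$, and then $g=ds^2+g_0(s^{2P}\cdot,\cdot)$.

Suppose that the eigenvalues $x$ and $1-x$ of $P$ are real. Then $x\notin\{0,\frac12,1\}$. If both had multiplicity at least two, we would have $\tr P^2\geq2x^2+2(1-x)^2>1$. So we may assume that $x$ is simple. Then \eqref{kasner} gives $x=\frac{n-3}{n-1}$, so $n\neq5$ and $m\kappa=\frac{2(n-3)}{n-1}$. The parallel eigendistributions split $g_0$ locally, and we obtain type (2).

Otherwise $P=\frac12(1+\omega\mathcal I)$ with $\omega>0$ and $\mathcal I^2=-1$. Then $m$ is even, and \eqref{kasner} gives $\omega^2=1-4/m$. Thus $m\geq6$ and $m\kappa=\frac{n-3}2$. This is type (3).

Conversely, in both cases $J=s^P$ solves $J''=-\kappa s^{-2}J$, equation \eqref{radial} holds, and both sides of \eqref{gauss} vanish. So Proposition \ref{reduction} applies.
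\end{proof}

\subsection{{\bf Case II:} The roots coincide}

\begin{theorem}\label{double}
If the minimal polynomial of $B$ has a double root, then the soliton is locally of type {\rm (4)}. Conversely, the metrics of this type are steady solitons with harmonic Weyl curvature.
\end{theorem}

\begin{proof}
Here $K=p=\sigma^2/4$, so $\sigma\neq0$ and \eqref{P} holds with $\kappa=\frac14$. Thus $P=\frac12+N$ with $N^2=0$ and $N\neq0$, and $\theta=m/(2s)$. Since $w$ is proportional to $s$, Lemma \ref{Kp} gives $G=2\Lambda/s$ for a constant $\Lambda$, and then $\eta=2\Lambda$. The two expressions for $G$ in \eqref{G} now give
\[
\lambda=0,\qquad f'=\frac m{4s}-2\Lambda .
\]
Hence $\eta=\theta-f'-\sigma=\frac{m-4}{4s}+2\Lambda$, which forces $m=4$.

Equation \eqref{gauss} reduces to $\cR_{g_0}(J^{-1})=2\Lambda J'$. Both sides are analytic in $s$, so it holds for all $s>0$. By Proposition \ref{reduction}, the soliton extends to $(0,\infty)\times\Sigma$, and its shape operators are Codazzi. We may therefore take $s_0=1$. Then $N$ is Codazzi for $g_0$, $J=s^{1/2}(1+N\log s)$, and \eqref{gauss} is equivalent to
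\[
\Ric_{g_0}-(\log s)\,\cR_{g_0}(N)=\Lambda(1+2N)+(\log s)\,\Lambda N .
\]
These are exactly the conditions in type (4). The converse follows from the same equivalence and Proposition \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $\{dR\neq0\}$ we have $df\neq0$ and $K\neq0$. By Lemma \ref{null}, $|V|^2\neq0$ on a dense open subset. We remove from this subset the boundary of the closed set on which $S$ is scalar. Near each remaining point, $B$ is either everywhere scalar or nowhere scalar. Now apply Proposition \ref{warped} in the first case, and Theorems \ref{quadratic}, \ref{distinct} and \ref{double} in the second.
\end{proof}

\section{The local structure of the case with constant scalar curvature}

In this section, $R$ is constant and $V$ may have any causal character. By \eqref{hw}, $\Rm(\cdot,\cdot)V=0$ and $H$ is Codazzi. We write $T=\nabla H$ and $\cR=\cR_g$.

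\subsection{The spectrum of the Ricci operator}

The first identity below is the radial Riccati equation used by Petersen--Wylie \cite{PW}.

\begin{lemma}\label{const}
In any signature, we have $\nabla_VH=H(\lambda-H)$, and every eigenvalue of $H$ is $0$ or $\lambda$. Moreover,
\begin{gather}
(\nabla_V\Rm)(X,Y)=-\Rm(HX,Y)-\Rm(X,HY),\label{VRm}\\
\cR(H^j)=0\quad(j\geq1),\qquad \Delta H=H(\lambda-H).\label{simons}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $HV=\lambda V$ and using the Codazzi equation gives the first identity. It implies $V(\tr H^j)=j\tr\big(H^j(\lambda-H)\big)$. Since $\tr H$ is constant, we find by induction that every $\tr H^j$ is constant and $\tr\big(H^j(\lambda-H)\big)=0$ for $j\geq1$. This determines the eigenvalues.

Equation \eqref{VRm} follows from the second Bianchi identity and $\Rm(V,\cdot)=0$. For a polynomial $C$ in $H$, it yields
\[
\nabla_V\big(\cR(C)\big)=-\cR(C)H-\cR(HC)+\cR(\nabla_VC).
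\]
For $C=1$, the left-hand side is $-\Ric\,H$, so $\cR(H)=0$. If $\cR(H^j)=0$, then the choice $C=H^j$ gives $(j+1)\cR(H^{j+1})=0$. Finally, $H$ is Codazzi and divergence free, so the Ricci identity gives $\Delta H=H\Ric-\cR(H)$.
\end{proof}

Let $N$ now denote the nilpotent part of $H$. If $\lambda=0$, then $N=H$. Otherwise $N=H-\lambda\Pi$, where $\Pi$ is the projection onto the generalized $\lambda$-eigenspace. Both $N$ and $\Pi$ are polynomials in $H$ with constant coefficients and no constant term.

\begin{proposition}\label{split}
If $N=0$, then $H$ is parallel and $M$ is locally a product $M_1\times M_2$. Here $M_1$ is Einstein with Einstein constant $\lambda$, $(M_2,g_2)$ is Ricci-flat, and $f$ is a function on $M_2$ with $\nabla^2f=\lambda g_2$. Either factor may be a point.
\end{proposition}

\begin{proof}
If $\lambda=0$, then $H=0$ and we take $M=M_2$. Otherwise $H^2=\lambda H$, so $H$ is parallel by Lemma \ref{codazzi}(ii). Its eigendistributions give the two factors, and $HV=\lambda V$ shows that $V$ is tangent to $M_2$.
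\end{proof}

\subsection{Jordan blocks in Lorentzian signature}

For the rest of this section, $g$ is Lorentzian and $N\neq0$. A self-adjoint operator on a Lorentzian vector space has at most one non-trivial Jordan block, and its size is two or three \cite[Chapter 9]{ON}. We denote this size by $r+1$ and work on an open set where $r$ is constant. Locally, $N^r=\pm\la\ell,\cdot\ra\ell$ for a null vector field $\ell$.

Let $H\ell=\mu\ell$, let $E$ be the generalized $\mu$-eigenspace, and put $L=H-\mu$ and $E_0=E\cap\ell^\perp$. The complement $E^\perp$ is spacelike, possibly zero, and $L$ acts on it by a non-zero constant. Note that $\ell^\perp=E_0\oplus E^\perp$. Choose a null field $k$ in $E$ with $\la k,\ell\ra=1$, and put $e=Lk$. The nilpotent operator induced by $L$ on the Euclidean space $E_0/\R\ell$ vanishes, so
\[
LX=\la X,e\ra\ell\qquad(X\in E_0).
\]
If $r=1$, then $e=\pm\ell$. If $r=2$, then $e$ is a unit vector in $E_0$.

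\begin{lemma}\label{kundt}
We have $\nabla_Z\ell\in\R\ell$ for all $Z\in\ell^\perp$.
\end{lemma}

\begin{proof}
Put $\rho(Z,Y)=\la\nabla_Z\ell,Y\ra$. We must show that $\rho$ vanishes on $\ell^\perp\times\ell^\perp$. Differentiating the action of $L$ on $E_0$, on $\ell$ and on $E^\perp$ gives, for arbitrary $Z$,
\begin{align}
T(Z,X,X')&=\la X,e\ra\rho(Z,X')+\la X',e\ra\rho(Z,X)&&(X,X'\in E_0),\label{T1}\\
T(Z,\ell,Y)&=-\rho(Z,LY)&&(Y\text{ arbitrary}),\label{T2}\\
T(Z,Y,Y')&=0&&(Y,Y'\in E^\perp).\label{T3}
\end{align}
By \eqref{T1}, $T(\cdot,\ell,X)=0$ for $X\in E_0$. Together with \eqref{T3}, this shows that $T(\ell,\cdot,\cdot)$ vanishes on $\ell^\perp\times\ell^\perp$. By \eqref{T2}, $\rho$ vanishes on $\ell^\perp\times E^\perp$.

Next, we show that $\rho$ vanishes on $E_0\times E_0$. If $r=1$, differentiating $LX=0$ gives
\begin{equation}\label{T4}
T(Z,X,k)=\pm\rho(Z,X)\qquad(X\in E_0),
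\end{equation}
and the left-hand side vanishes for $Z\in E_0$ by \eqref{T1}. If $r=2$, let $Z,X\in E_0$. Then $\rho(Z,e)=-T(Z,\ell,k)=0$, and \eqref{T1} gives $\rho(Z,X)=T(Z,X,e)$. So $\rho$ is symmetric on $E_0$ and $\rho(e,X)=0$. Using \eqref{T1} again, we get $\rho(Z,X)=T(e,Z,X)=0$.

Thus $\nabla_Z\ell\in\R\ell$ for $Z\in E_0$, and $\nabla_Y\ell\in E_0$ for $Y\in E^\perp$. For the remaining components, we use \eqref{simons}. If $X$ is a vector field with $LX=0$, then $(\Delta H)X=0$. Expanding $\Delta(LX)=0$ gives
\begin{equation}\label{lap}
2\tr_g T(\,\cdot\,,\nabla_{\cdot}X,Z)+\la\Delta X,LZ\ra=0 .
\end{equation}
We compute the trace using $\ell$, $k$, an orthonormal basis of $E_0\cap k^\perp$, and an orthonormal basis $\{Y_j\}$ of $E^\perp$.

If $r=2$, take $X=\ell$ and $Z=e$. Only the $Y_j$ contribute, and $\la\Delta\ell,\ell\ra=-\sum_j|\nabla_{Y_j}\ell|^2$. By \eqref{T1}, equation \eqref{lap} becomes
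\[
\sum_j\big(|\nabla_{Y_j}\ell|^2+2\rho(Y_j,e)^2\big)=0 .
\]
Since $g$ is positive definite on $\ell^\perp/\R\ell$, we get $\nabla_{Y_j}\ell\in\R\ell$.

If $r=1$, take $Z=X\in E_0$. Now $T$ vanishes whenever two of its arguments lie in $E_0$. Also $\nabla_\ell X\in E_0$, because $\rho(\ell,X)=0$ and $\la\nabla_\ell X,LY_j\ra=-T(\ell,X,Y_j)=0$. So again only the $Y_j$ contribute. The form $T(Y_j,\cdot,X)$ vanishes on $\ell^\perp$, and hence, by \eqref{T4},
\[
0=\sum_j\la\nabla_{Y_j}X,\ell\ra\,T(Y_j,k,X)=\mp\sum_j\rho(Y_j,X)^2 .
\]
This completes the proof.
\end{proof}

\begin{lemma}\label{curv}
We have $\Rm(\cdot,\ell)\ell=0$, and $\la\Rm(k,X)\ell,Y\ra$ is symmetric in $X,Y\in\ell^\perp$.
\end{lemma}

\begin{proof}
The first statement is $\cR(N^r)=0$, which follows from \eqref{simons}. For the second, we use the argument of Derdzi\'nski--Shen \cite{DS}. As $H$ is Codazzi, the cyclic sum of $\Rm(X,Y)HZ$ vanishes. So for every $t$, the tensor
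\[
\la\Rm(X,Y)(1+tH)Z,(1+tH)U\ra
\]
satisfies the first Bianchi identity, and it is therefore symmetric in its two pairs of arguments. Write $D_C(X\wedge Y)=CX\wedge Y+X\wedge CY$. It follows that the curvature operator commutes with $D_H$ and with $\wedge^2H$. Since
\[
D_{H^{j+1}}=D_HD_{H^j}-(\wedge^2H)D_{H^{j-1}},
\]
it commutes with $D_{N^r}$. Now use $D_{N^r}(k\wedge X)=\pm\,\ell\wedge X$ for $X\in\ell^\perp$.
\end{proof}

By Lemma \ref{kundt}, $\ell^\perp$ is integrable with totally geodesic leaves. In other words, $g$ is a \emph{Kundt} metric. On each leaf, $g$ descends to a Riemannian metric $h$ on the local space $Q$ of integral curves of $\ell$. The manifolds $(Q,h)$ are called the \emph{wave fronts}. By the Koszul formula, their connection and curvature are those of $g$ on $\ell^\perp/\R\ell$.

\begin{theorem}\label{jordan}
We have $\Ric(\ell)=0$, that is, $\mu=\lambda$. The wave fronts have parallel Ricci tensor, with eigenvalues in $\{0,\lambda\}$. If $\lambda\neq0$, then $n\geq5$.
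\end{theorem}

\begin{proof}
Rescale $\ell$ so that it is a gradient, and rescale $k$ accordingly. The symmetric tensor $\nabla\ell$ vanishes on $\ell^\perp\times\ell^\perp$ and annihilates $\ell$. Hence
\[
\nabla_X\ell=\la X,A\ra\ell+\la X,\ell\ra A
\]
for a vector field $A\in\ell^\perp$. For $Y\in E^\perp$, equation \eqref{T2} and Lemma \ref{kundt} give
\[
\la A,LY\ra=-T(k,\ell,Y)=\rho(Y,Lk)=0.
\]
So $A\in E_0$. Put $\Phi X=\nabla_XA-\la X,A\ra A$. Differentiating once more, we get
\begin{equation}\label{Phi}
\Rm(X,Y)\ell\equiv\la Y,\ell\ra\Phi X-\la X,\ell\ra\Phi Y\quad\text{modulo }\ell .
\end{equation}
By Lemma \ref{curv}, $\Phi\ell\in\R\ell$, so $A$ and $\Phi$ descend to $Q$. By the same lemma, $\Phi$ is symmetric there, and hence so is $\nabla A$.

Let $\nu=\lambda-\mu$, and let $\mathit{Rc}$ be the operator induced by $\Ric$ on $\ell^\perp/\R\ell$. Taking traces and using \eqref{Phi} and Lemma \ref{curv}, we obtain on $Q$
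\begin{equation}\label{front}
\Ric_h=\mathit{Rc}-2\Phi,\qquad \tr\Phi=\Ric(k,\ell)=\nu,\qquad \mathit{Rc}(A)=\nu A .
\end{equation}
The operator $\mathit{Rc}$ is Codazzi on the Riemannian manifold $Q$, with eigenvalues in $\{0,\lambda\}$. So it is parallel, by Lemma \ref{codazzi}(ii) if $\lambda\ne0$ and trivially if $\lambda=0$.

The first equation in \eqref{front} is of quasi-Einstein type, and we apply the contracted Bianchi identity to it, as in \cite{KK}. This gives $\dv\Phi=0$. On the other hand, $\dv A=\nu+|A|^2$ and $\nabla_AA=\Phi A+|A|^2A$. Therefore
\begin{align*}
\dv\Phi&=\nabla\dv A+\Ric_h(A)-(\dv A)A-\nabla_AA\\
&=\nabla_AA+\nu A-2\Phi A-(\nu+|A|^2)A=-\Phi A .
\end{align*}
So $\Phi A=0$, and $0=\dv(\Phi A)=\la\Phi,\nabla A\ra=|\Phi|^2$. As $h$ is positive definite, $\Phi=0$. Hence $\nu=0$, and $\Ric_h=\mathit{Rc}$ is parallel.

Finally, let $\lambda\neq0$. If $E^\perp=0$, then $\Ric=\cR(\Pi)=0$ by \eqref{simons}, contrary to $N\neq0$. So $E^\perp$ is tangent to a local factor of $Q$ with Einstein constant $\lambda\neq0$, and $\dim E^\perp\geq2$. By Lemma \ref{null}, $V$ is non-null at some point. There $E$ contains the independent eigenvectors $\ell$ and $V$, and $H|_E$ is not diagonalizable. Hence $\dim E\geq3$.
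\end{proof}

\section{The Lorentzian structure theorem and the global classification}

In this section, we combine the results of Sections 3--5, prove Theorem \ref{complete}, and give the examples announced in the introduction.

\subsection{The local structure theorem}

In type (3) of Theorem \ref{main}, $\mathcal I$ reverses the sign of $g_0$. So $g_0$ has neutral signature in dimension at least six, and $g$ cannot be Lorentzian. We apply Theorem \ref{main} on $\{dR\neq0\}$, and Proposition \ref{split} and Theorem \ref{jordan} on the interior of $\{dR=0\}$. This gives the following result.

\begin{theorem}\label{local}
Let $(M^n,g,f)$, $n\geq4$, be a Lorentzian gradient Ricci soliton with harmonic Weyl curvature. Then each point of a dense open subset of $M$ has a neighborhood which is one of the following:
\begin{enumerate}
\item[{\rm (a)}] a warped product $\pm ds^2+a(s)^2g_0$, with $g_0$ Einstein and $f=f(s)$;
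\smallskip
\item[{\rm (b)}] up to the sign of the metric, a steady soliton of type {\rm (2)} in Theorem \ref{main} if $n\neq5$, or of type {\rm (4)} if $n=5$;
\smallskip
\item[{\rm (c)}] the product of an Einstein manifold with Einstein constant $\lambda$ and a Ricci-flat manifold, as in Proposition \ref{split};
\smallskip
\item[{\rm (d)}] a Kundt spacetime of constant scalar curvature, whose Ricci operator has eigenvalues in $\{0,\lambda\}$ and a Jordan block of size two or three for the eigenvalue $0$, and whose wave fronts have parallel Ricci tensor.
\end{enumerate}
If $n=4$ and $\lambda\neq0$, then only {\rm (a)} and {\rm (c)} occur.
\end{theorem}

\subsection{The global classification}

\begin{proof}[Proof of Theorem \ref{complete}]
The last assertion follows from Lemma \ref{null}. Let $U$ be the interior of $\{dR=0\}$.

\medskip
\noindent{\bf Step 1:} \emph{$H$ is diagonalizable on $U$.}
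Suppose not. By Theorem \ref{jordan} and Lemma \ref{null}, there is a point of $U$ where $|V|^2\neq0$ and $H$ has a non-trivial Jordan block for the eigenvalue $\lambda$. After possibly changing the sign of $(g,\lambda)$, let $\gamma$ be the unit speed spacelike geodesic tangent to $V$ at this point.

As long as $f'\neq0$, the field $V$ stays tangent to $\gamma$. In a parallel frame along $\gamma$, the triple $(f',K,S)$ then solves the polynomial system \eqref{radial}, \eqref{riccati}, \eqref{Kprime}, so it is analytic in $s$. Since $K=0$ near the initial point, $K=0$ on this whole interval. We may thus parametrize $\gamma$ so that $f'=\lambda s$ and the initial point is $\gamma(s_1)$ with $s_1>0$. By completeness, $\gamma$ is defined on $[0,s_1]$, and $S'=-S^2$ on $(0,s_1]$.

On the generalized $\lambda$-eigenspace of $H=\lambda sS$ in $\gamma'^\perp$, we get $S^{-1}=s+Y$ for a constant nilpotent matrix $Y\neq0$. There
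\[
H=\lambda\sum_{j\geq0}(-Y/s)^j ,
\]
which is unbounded as $s\to0$. This contradicts the smoothness of $H$ at $\gamma(0)$.

\medskip
\noindent{\bf Step 2:} \emph{A dichotomy.}
Let $\Omega$ be the open set on which $\Ric$ has no eigenvalue of algebraic multiplicity at least $n-1$. Since $\lambda\neq0$, only type (1) of Theorem \ref{main} can occur, so $dR=0$ on $\Omega$. By Lemma \ref{const}, the characteristic polynomial of $\Ric$ is constant on each component of $\Omega$. Such a component is therefore closed. Hence $\Omega=M$ or $\Omega=\emptyset$.

\medskip
\noindent{\bf Step 3:} \emph{The case $\Omega=M$.}
By Step 1 and Proposition \ref{split}, $H$ is parallel on $M$. By Wu's theorem \cite{Wu}, a complete simply connected pseudo-Riemannian manifold with a non-degenerate parallel distribution is the product of a leaf of this distribution and a leaf of its orthogonal complement. So the universal cover of $M$ is a product $M_1\times M_2$ as in Proposition \ref{split}, with complete factors.

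On $M_2$, equation \eqref{VRm} reads $\nabla_V\Rm=-2\lambda\Rm$. Along the geodesics of Step 1, $s^2\Rm$ is therefore parallel, and it tends to zero as $s\to0$. Hence $\Rm=0$ on the dense subset $\{|V|^2\neq0\}$ of $M_2$. So $M_2$ is a pseudo-Euclidean space, and $f=\frac\lambda2\la x,x\ra$ after a translation. The soliton is rigid.

\medskip
\noindent{\bf Step 4:} \emph{The case $\Omega=\emptyset$.}
Near a point of $U$ with $|V|^2\neq0$, we have the splitting of Proposition \ref{split}, with $\dim M_2\geq1$. Also $\dim M_1\neq1$, because $\lambda\neq0$. As $\Omega$ is empty, $\dim M_1$ is $0$ or $n-1$, and in both cases $S$ is scalar. By Theorem \ref{main}, $S$ is also scalar on a dense subset of $\{dR\neq0\}$. By continuity, $S$ is scalar wherever $|V|^2\neq0$, and Proposition \ref{warped} applies.
\end{proof}

\subsection{Examples}

Let $(Q,h)$ be a Riemannian manifold with coordinates $y^i$. For a constant $\Lambda$ and a function $F=F(u,y)$, consider the Lorentzian metric
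\[
g_{\Lambda,F}=2\,du\,dv+(\Lambda v^2+F)\,du^2+h .
\]
Apart from $\Gamma^v_{uu}$ and those of $h$, its non-zero Christoffel symbols are
\[
\Gamma^v_{uv}=-\Gamma^u_{uu}=\Lambda v,\qquad \Gamma^v_{ui}=\tfrac12\partial_iF,\qquad \Gamma^i_{uu}=-\tfrac12h^{ij}\partial_jF .
\]
It follows that $\phi(u)\,du^2$ and $h+\frac12F\,du^2$ are Codazzi tensors, for any function $\phi$, and that
\begin{equation}\label{walker}
\begin{gathered}
\Ric=\Lambda(g_{\Lambda,F}-h)+\Ric_h-\tfrac12(\Delta_hF)\,du^2,\\
\Rm(X,\partial_v)\partial_v=-\Lambda\,du(X)\,\partial_v .
\end{gathered}
\end{equation}

\begin{example}\label{ex1}
Type (3) of Theorem \ref{main} is realized by $g_0=\operatorname{Re}\sum_jdz_j^2$ on $\mathbb C^{(n-1)/2}$, with $\mathcal I$ the multiplication by $i$.

For type (4), let $(Q,h)$ be a surface of constant curvature $\Lambda$, let $\phi(u)\neq0$, and let $F$ be a local solution of $\Delta_hF=-4\Lambda\phi(u)$. By \eqref{walker}, $g_0=g_{\Lambda,F}$ and $N=\phi(u)\,du^2$ satisfy the required conditions. So
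\[
g=ds^2+s\big[2\,du\,dv+(\Lambda v^2+F+2\phi(u)\log s)\,du^2+h\big],\qquad f=\log s-2\Lambda s,
\]
is a five-dimensional Lorentzian steady soliton with harmonic Weyl curvature.
\end{example}

\begin{example}\label{ex2}
Let $\lambda\neq0$ and $n\geq5$. Let $(Q^{n-3},h)$ satisfy $\Ric_h=\lambda h$, and let $\psi(u,y)\neq0$ be a local solution of $\Delta_h\psi=-\lambda\psi$. Put
\[
g=ds^2+s^2(2\,du\,dv+v^2du^2)+2s\psi\,du^2+h,\qquad f=\tfrac\lambda2s^2 .
\]
This metric has the form in Proposition \ref{reduction}, with $K=0$, $s_0=1$, $g_0=g_{1,2\psi}$ and the Codazzi tensor $B=g_0-h-\psi\,du^2$. Write $\hat g=g_s-h$. Then $\theta=2/s$ and, as symmetric tensors,
\[
S=\frac{\hat g}s-\psi\,du^2,\qquad S^2=\frac{\hat g}{s^2}-\frac{2\psi}s\,du^2,\qquad \Ric_{g_s}=\frac{\hat g}{s^2}+\lambda h+\lambda s\psi\,du^2 .
\]
The last formula is \eqref{walker} applied to $s^{-2}g_s$. Hence \eqref{radial} and \eqref{gauss} hold, and $g$ is a soliton with harmonic Weyl curvature. Its Ricci tensor is $\lambda h+\lambda s\psi\,du^2$. So it is of type (d) in Theorem \ref{local}, and it satisfies neither conclusion of Theorem \ref{complete}.
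\end{example}

\begin{example}\label{ex3}
Let $h$ be flat, $f=f(u)$ and $\Delta_hF=2f''(u)$. Then $(g_{0,F},f)$ is a steady soliton by \eqref{walker}; compare \cite{BGG}. Since $\nabla f=f'\partial_v$ and $\partial_v$ is parallel, \eqref{hw} holds. When $F$ is a quadratic form in $y$, these are plane waves, which are geodesically complete. If $f''\neq0$, they are of type (d), and so they are not rigid.
\end{example}

\end{document}
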